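\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\Dom}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\Ln}[2]{\lVert #1\rVert_{L^{#2}}}
\newcommand{\Xn}[1]{\lVert #1\rVert_{X}}

\title[Electroconvection without commutator estimates]{Magnetically Forced Electroconvection without Commutator Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abdo, Germany, and Lin that magnetically forced electroconvection on a bounded planar domain has a unique global, exponentially decaying solution, for every magnetic field strength and all initial data in $L^4\times H^1$. No commutator estimates or heat kernel gradient bounds are used. We compare two charge densities directly in $L^2$, and we bound the difference of the velocities in $L^\infty$ by Duhamel's formula.
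\end{abstract}

\maketitle

\section{Introduction}

Let a charged fluid film fill a bounded domain $\Omega\subset\R^2$ with smooth boundary, and let a constant magnetic field of strength $B\in\R$ be applied perpendicular to it. The surface charge density $q$ generates the in-plane electric field $-Rq$, where $R=\na\La^{-1}$ and $\La$ is the square root of the Dirichlet Laplacian. If $u$ is the fluid velocity and $(a_1,a_2)^\perp=(-a_2,a_1)$, the current density is $j=uq-Rq-Bu^\perp$ and the force on the fluid is $-qRq-Bj^\perp$. The balance laws for charge and momentum then read
\begin{subequations}\label{system}
\begin{align}
&\pa_t q+u\cdot\na q+\La q=B\,\na\cdot u^\perp,\\
&\pa_t u+u\cdot\na u+\na p-\nu\Delta u=-qRq-Bqu^\perp+BR^\perp q-B^2u,\\
&\na\cdot u=0,
\end{align}
\end{subequations}
with viscosity $\nu>0$ and with $q$ and $u$ vanishing on $\pa\Omega$. As in \cite{AGL}, where the model is derived, the conductivity and the permittivity are normalized to one.

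For $B=0$, Constantin, Elgindi, Ignatova, and Vicol \cite{CEIV} constructed global smooth solutions on bounded domains. Abdo and Ignatova studied the long-time dynamics on the torus \cite{AI1}, in the plane \cite{AI2}, and on bounded domains with $H^1$ data \cite{AI3}. A magnetic model with Darcy's law was treated in \cite{ACIL}. For \eqref{system}, Abdo, Germany, and Lin \cite{AGL} proved global existence, uniqueness, and exponential decay for arbitrary $B$, with $q_0\in L^4$ and $u_0\in H^1$. Uniqueness is the hardest part of their theorem. They estimate the difference of two solutions in $H^{-1/2}\times L^2$, as was done on the torus in \cite{AI1,AGI}. In that norm the transport term produces the commutator $[\La^{-1/2},u\cdot\na]$. To control it up to the boundary, they prove weighted bounds for gradients of the Dirichlet heat kernel, deduce a pointwise commutator estimate, and remove its singular weights with Hardy--Rellich inequalities.

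In this paper we prove the same theorem without the commutator. Let $(q,u)$ be the difference of two solutions $(q_1,u_1)$ and $(q_2,u_2)$. In the $L^2$ estimate for $q$, the term $u_1\cdot\na q$ drops out. The remaining term $u\cdot\na q_2$ appears to require a full derivative of $q_2$, but interpolation gives
\[
|\langle u\cdot\na q_2,q\rangle|\le C\Ln{u}{\infty}\Ln{\La^{1/2}q_2}{2}\Ln{\La^{1/2}q}{2}.
\]
It therefore suffices to control $u$ in $L^\infty$. The velocities $u_1$ and $u_2$ may be unbounded at $t=0$. Their difference, however, starts from zero and is driven by a force bounded in $L^{4/3}$. On a time interval of length $\tau$, Duhamel's formula bounds it in $L^\infty$ with a factor $\tau^{1/4}$, and this small factor closes the argument.

The two linear estimates involved are classical in nature. The semigroup method goes back to Fujita and Kato \cite{FK}, and the extra regularity of the Duhamel term is a familiar tool in uniqueness proofs for the Navier--Stokes equations; see, for example, \cite{FLT}. Our contribution is to observe that these estimates suffice for \eqref{system}.

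For existence and decay we keep the parabolic regularization and the three levels of energy of \cite{AGL}, with two simplifications. First, the magnetic terms in the basic energy balance complete a square. Second, the first two levels provide a function which is integrable against an exponential weight and which controls every term at the third level. Hence we need no coercive $L^4$ estimate for $\La$, only the sign of $\int q^3\La q\,dx$, and the ordinary Gr\"onwall inequality is enough.

Section~\ref{sec:pre} lists the standard facts that we use. Section~\ref{sec:linear} contains the two linear estimates. The theorem is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

{\bf Fractional Powers of the Laplacian.} Let $\{w_j\}$ be an orthonormal basis of $L^2(\Omega)$ formed by Dirichlet eigenfunctions, with $-\Delta w_j=\lambda_jw_j$ and $0<\lambda_1\le\lambda_2\le\cdots$. For $s\in\R$, set $\La^sw_j=\lambda_j^{s/2}w_j$, and let $\Dom(\La^s)$ be the completion of the span of the $w_j$ in the norm $\Ln{\La^sf}{2}$. These weighted $\ell^2$ spaces form an interpolation scale \cite[Chapter 1]{LM}, and $\Dom(\La^{-s})$ is dual to $\Dom(\La^s)$ under the pairing $\langle\cdot,\cdot\rangle$ that extends the $L^2$ product. We have $\Dom(\La^2)=H^2\cap H_0^1$, $\Dom(\La)=H^1_0$, $\Dom(\La^{-1})=H^{-1}$, and $\Dom(\La^{1/2})\subset H^{1/2}\subset L^4$. Moreover,
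\begin{equation}\label{riesz}
\Ln{Rf}{2}=\Ln{f}{2},\qquad \Ln{Rf}{4}\le C\Ln{f}{4}.
\end{equation}
The identity restates $\Ln{\na g}{2}=\Ln{\La g}{2}$. The inequality, also used in \cite{AGL}, is the $L^p$ boundedness of the Riesz transform on smooth bounded domains \cite{Shen}.

We will need the following weak form of the C\'ordoba--C\'ordoba inequality \cite{CC,CI}:
\begin{equation}\label{sign}
\langle\La f,f^3\rangle\ge0,\qquad f\in\Dom(\La^2).
\end{equation}
Indeed, $\La f=\frac1{2\sqrt\pi}\int_0^\infty(f-e^{t\Delta}f)\,t^{-3/2}dt$, and $\langle e^{t\Delta}f,f^3\rangle\le\Ln{f}{4}^4$ because $e^{t\Delta}$ is a contraction on $L^4$.

\smallskip
{\bf Stokes Operator.} Let $V$ be the space of divergence-free fields in $H_0^1$, let $H$ be its closure in $L^2$, and let $\PP$ be the orthogonal projection onto $H$. The operator $A=-\PP\Delta$, with domain $\Dom(A)=V\cap H^2$, is positive and self-adjoint, and its eigenfunctions $\phi_j\in C^\infty(\overline\Omega)$ form an orthonormal basis of $H$. For $v\in\Dom(A)$ we have $\langle Av,v\rangle=\Ln{\na v}{2}^2$ and $\|v\|_{H^2}\le C\Ln{Av}{2}$; see \cite{CF,Temam}. We also use the inequalities of Ladyzhenskaya and Agmon,
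\begin{equation}\label{LA}
\Ln{f}{4}^2\le C\Ln{f}{2}\|f\|_{H^1},\qquad \Ln{f}{\infty}^2\le C\Ln{f}{2}\|f\|_{H^2}.
\end{equation}

\smallskip
{\bf Functions of Time.} The Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam} states that if $f\in L^2(a,b;\Dom(\La^{1/2}))$ and $\pa_tf\in L^2(a,b;\Dom(\La^{-1/2}))$, then $f\in C([a,b];L^2)$ and $\dt\Ln{f}{2}^2=2\langle\pa_tf,f\rangle$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon} concerns Banach spaces $Z_0\subset Z\subset Z_1$, with the first embedding compact, and a sequence whose time derivatives are bounded in $L^2(0,T;Z_1)$. The sequence is precompact in $L^2(0,T;Z)$ if it is bounded in $L^2(0,T;Z_0)$, and precompact in $C([0,T];Z)$ if it is bounded in $L^\infty(0,T;Z_0)$.

\smallskip
{\bf Notation.} Constants $C$ depend only on $\Omega$ and $\nu$. Constants $K$ may also depend on $B$, $\Ln{q_0}{4}$, and $\|u_0\|_{H^1}$, but not on time or on any approximation parameter.

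\section{Estimates for the Transport Operator and the Stokes Semigroup}\label{sec:linear}

The first estimate distributes the derivative in a transport term evenly between two factors.

\begin{lemma}[Transport Estimate]\label{transport}
Let $v\in V\cap L^\infty$ and $f\in\Dom(\La^{1/2})$. Then
\[
\Ln{\La^{-1/2}\na\cdot(vf)}{2}\le C\Ln{v}{\infty}\Ln{\La^{1/2}f}{2},\qquad \langle\na\cdot(vf),f\rangle=0.
\]
\end{lemma}

\begin{proof}
The map $f\mapsto\na\cdot(vf)$ has norm at most $\Ln{v}{\infty}$ from $L^2$ to $\Dom(\La^{-1})$. It obeys the same bound from $\Dom(\La)$ to $L^2$, since there it equals $v\cdot\na f$. Interpolating halfway gives the inequality. The identity holds for $f\in H_0^1$ by integration by parts, and extends to $\Dom(\La^{1/2})$ by density.
\end{proof}

For the second estimate, set $S(t)=e^{-\nu tA}\PP$ and $\Xn{v}=\Ln{v}{\infty}+\Ln{\na v}{2}$.

\begin{lemma}[Smoothing Estimate]\label{smoothing}
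For every vector field $f\in L^2$ and every $t>0$,
\[
\Xn{S(t)f}\le Ct^{-1/2}\Ln{f}{2},\qquad \Xn{S(t)f}\le Ct^{-3/4}\Ln{f}{4/3}.
\]
\end{lemma}

\begin{proof}
By the spectral theorem, $v=S(t)f$ satisfies $\Ln{v}{2}\le\Ln{f}{2}$ and $\Ln{Av}{2}\le(\nu t)^{-1}\Ln{f}{2}$. Agmon's inequality gives $\Xn{v}^2\le C\Ln{v}{2}\Ln{Av}{2}$, which proves the first bound. Ladyzhenskaya's inequality then gives $\Ln{S(t)f}{4}\le Ct^{-1/4}\Ln{f}{2}$. As $S(t)$ is self-adjoint, duality yields $\Ln{S(t)f}{2}\le Ct^{-1/4}\Ln{f}{4/3}$. The second bound follows on writing $S(t)=S(t/2)S(t/2)$.
\end{proof}

\section{Existence and Uniqueness of Solutions}\label{sec:main}

Define
\[
F(q,u)=-u\cdot\na u-qRq-Bqu^\perp+B(R^\perp q-Bu),
\]
and for $0\le\eta\le1$ consider
\begin{subequations}\label{reg}
\begin{align}
&\pa_tq+\na\cdot(uq)+\La q-\eta\Delta q=B\,\na\cdot u^\perp,\label{regq}\\
&\pa_tu+\nu Au=\PP F(q,u).\label{regu}
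\end{align}
\end{subequations}
For $\eta=0$ this is \eqref{system} with the pressure eliminated. We look for distributional solutions in the class
\begin{equation}\label{class}
q\in L^\infty(0,T;L^4)\cap L^2(0,T;\Dom(\La^{1/2})),\qquad u\in L^\infty(0,T;V)\cap L^2(0,T;\Dom(A)).
\end{equation}
In this class $uq\in L^\infty(0,T;L^2)$ and $F(q,u)\in L^2(0,T;L^2)$. Thus a solution with $\eta=0$ satisfies
\begin{equation}\label{timeder}
\pa_tq\in L^\infty(0,T;H^{-1}),\qquad \pa_tu\in L^2(0,T;H).
\end{equation}
In particular, $(q,u)$ is weakly continuous in $L^4\times V$ and has a value at every time.

\begin{thm}[Abdo--Germany--Lin \cite{AGL}]\label{main}
Let $B\in\R$, $q_0\in L^4$, and $u_0\in V$. For every $T>0$, system \eqref{system} has exactly one solution in the class \eqref{class} with initial data $(q_0,u_0)$. For all $t\ge0$, it satisfies
\begin{equation}\label{decay}
\|u(t)\|_{H^1}+\Ln{q(t)}{4}\le C_B\,e^{-c_0\min\left(1,\frac1{B^2+\nu}\right)t}.
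\end{equation}
Here $C_B$ depends only on $B$, $\Ln{q_0}{4}$, $\|u_0\|_{H^1}$, $\Omega$, and $\nu$, while $c_0=c_0(\Omega,\nu)>0$ is independent of $B$ and of the data.
\end{thm}

The constant $c_0$ obtained in \cite{AGL} also depends on $\Omega$ and $\nu$, as it must. Indeed, if $B=0$, $q_0=0$, and $u_0$ is a rotationally symmetric Stokes eigenfunction on a disc with eigenvalue $\mu$, then $u=e^{-\nu\mu t}u_0$.

\begin{proof}
In Steps 1--3 we take $\eta>0$ and estimate a \emph{strong} solution of \eqref{reg}, meaning that
\[
(q,u)\in H^1(0,T;L^2\times H)\cap L^2(0,T;\Dom(\La^2)\times\Dom(A))\subset C([0,T];H_0^1\times V).
\]
This regularity justifies all the energy identities in those steps. We assume that $u(0)=u_0$ and $\Ln{q(0)}{4}\le\Ln{q_0}{4}$. Step 4 constructs such solutions and lets $\eta\to0$. Step 5 is independent of the others.

\medskip
{\bf Step 1. The energy balance.} Set
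\[
E=\Ln{u}{2}^2+\Ln{\La^{-1/2}q}{2}^2,\qquad D=\nu\Ln{\na u}{2}^2+\Ln{R^\perp q-Bu}{2}^2.
\]
Testing \eqref{regq} with $\La^{-1}q$ and \eqref{regu} with $u$ gives
\begin{align*}
\frac12\dt\Ln{\La^{-1/2}q}{2}^2+\Ln{q}{2}^2&\le\langle qRq,u\rangle+B\langle R^\perp q,u\rangle,\\
\frac12\dt\Ln{u}{2}^2+\nu\Ln{\na u}{2}^2+B^2\Ln{u}{2}^2&=-\langle qRq,u\rangle+B\langle R^\perp q,u\rangle.
\end{align*}
Since $\Ln{q}{2}=\Ln{R^\perp q}{2}$, their sum is $E'+2D\le0$. We have $\Ln{u}{2}^2\le CD$ by Poincar\'e's inequality, and $\Ln{q}{2}\le D^{1/2}+|B|\Ln{u}{2}$ by the triangle inequality. Therefore $\gamma E\le D$ with
\[
\gamma=\frac{c}{1+B^2},
\]
where $c=c(\Omega,\nu)>0$ is fixed so small that also $c\le\frac12\lambda_1^{1/2}$. Hence $E'+\gamma E+D\le0$, and
\begin{equation}\label{energy}
e^{\gamma t}E(t)+\int_0^te^{\gamma s}D\,ds\le E(0)\le K.
\end{equation}

\medskip
{\bf Step 2. The dissipation of charge.} Testing \eqref{regq} with $q$ gives
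\[
\frac12\dt\Ln{q}{2}^2+\Ln{\La^{1/2}q}{2}^2\le C|B|\Ln{\na u}{2}\Ln{q}{2}\le\frac14\Ln{\La^{1/2}q}{2}^2+KD.
\]
As $\gamma\Ln{q}{2}^2\le\frac12\Ln{\La^{1/2}q}{2}^2$, we obtain $\dt\big(e^{\gamma t}\Ln{q}{2}^2\big)+e^{\gamma t}\Ln{\La^{1/2}q}{2}^2\le Ke^{\gamma t}D$. Together with \eqref{energy}, this shows that
\begin{equation}\label{G}
\int_0^Te^{\gamma t}G\,dt\le K,\qquad\text{where}\quad G=\Ln{\na u}{2}^2+\Ln{\La^{1/2}q}{2}^2.
\end{equation}

\medskip
{\bf Step 3. Decay in $L^4\times V$.} By Sobolev embedding, $\Ln{u}{4}^2+\Ln{q}{4}^2\le CG$. Using \eqref{riesz}, \eqref{LA}, and $\Ln{u}{2}\le K$, we find
\[
\Ln{F(q,u)}{2}\le K\Ln{\na u}{2}\Ln{Au}{2}^{1/2}+KG^{1/2}(1+\Ln{q}{4}).
\]
We test \eqref{regu} with $Au$ and apply Young's inequality to get
\begin{equation}\label{H1}
\dt\Ln{\na u}{2}^2+\nu\Ln{Au}{2}^2\le KG\big(1+\Ln{\na u}{2}^2+\Ln{q}{4}^2\big).
\end{equation}
Next we test \eqref{regq} with $q^3$. The transport term vanishes, the term containing $\eta$ is nonnegative, and so is the term containing $\La$, by \eqref{sign}. Since $\Ln{\na u}{4}\le C\Ln{Au}{2}$,
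\begin{equation}\label{L4}
\dt\Ln{q}{4}^4\le K\Ln{Au}{2}\Ln{q}{4}^3\le\frac\nu2\Ln{Au}{2}^2+KG\Ln{q}{4}^4.
\end{equation}
Let $Y=\Ln{\na u}{2}^2+\Ln{q}{4}^4$. Adding \eqref{H1} and \eqref{L4} gives $Y'+\frac\nu2\Ln{Au}{2}^2\le KG(1+Y)$. The function $Y$ itself obeys $Y\le CG(1+\Ln{q}{4}^2)\le CG(1+Y)$. Consequently $W=1+e^{\gamma t}Y$ satisfies
\[
W'+\frac\nu2\Ln{Au}{2}^2\le Ke^{\gamma t}G\,W.
\]
By \eqref{G} and Gr\"onwall's inequality,
\begin{equation}\label{Y}
\Ln{\na u(t)}{2}^2+\Ln{q(t)}{4}^4\le Ke^{-\gamma t}\quad(0\le t\le T),\qquad \int_0^T\Ln{Au}{2}^2\,dt\le K.
\end{equation}

\medskip
{\bf Step 4. Existence.} Choose $q_0^\eta\in C_c^\infty(\Omega)$ with $\Ln{q_0^\eta}{4}\le\Ln{q_0}{4}$ and $q_0^\eta\to q_0$ in $L^4$ as $\eta\to0$. For fixed $\eta>0$, consider the Galerkin approximation of \eqref{reg} on the spans of $w_1,\dots,w_n$ and $\phi_1,\dots,\phi_n$, starting from the projections of $(q_0^\eta,u_0)$. The test functions $\La^{-1}q$, $q$, $u$, and $Au$ are admissible. Hence \eqref{energy}, \eqref{G}, and \eqref{H1} hold, and the approximations are global. The constants in these three estimates involve the data only through their $L^2$ norms, so they are uniform in $n$. Testing with $-\Delta q$ gives
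\[
\frac12\dt\Ln{\na q}{2}^2+\eta\Ln{\Delta q}{2}^2\le C\Ln{u}{4}\Ln{\na q}{2}^{1/2}\Ln{\Delta q}{2}^{3/2}+K\Ln{\na u}{2}\Ln{\Delta q}{2}.
\]
Since $\Ln{u}{4}^4\le KG$, Young's inequality yields
\[
\dt\Ln{\na q}{2}^2+\eta\Ln{\Delta q}{2}^2\le K\eta^{-3}G\big(1+\Ln{\na q}{2}^2\big).
\]
We add this to \eqref{H1}, use $\Ln{q}{4}\le C\Ln{\na q}{2}$, and apply Gr\"onwall's inequality. Uniformly in $n$, the approximations are bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. By the equations, their time derivatives are bounded in $L^2(0,T;L^2)$.

We now let $n\to\infty$ and then $\eta\to0$, with the same compactness argument each time. Suppose a sequence is bounded in \eqref{class}, with time derivatives bounded in $L^2(0,T;\Dom(\La^{-2})\times H)$. By the Aubin--Lions--Simon lemma, a subsequence converges in
\[
L^2(0,T;L^2\times V)\cap C([0,T];H^{-1}\times H).
\]
Along it, $uq$ and $F(q,u)$ converge in $L^1(\Omega\times(0,T))$. So the equations tested with $w_j$ and $\phi_j$ pass to the limit, as do the initial conditions. The limit $n\to\infty$ thus produces a strong solution of \eqref{reg} for each $\eta>0$. By \eqref{G}, \eqref{Y}, and the equations, these strong solutions satisfy the required bounds uniformly in $\eta$. The limit $\eta\to0$ gives a solution of \eqref{system} in the class \eqref{class} with data $(q_0,u_0)$.

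By weak lower semicontinuity, this solution satisfies \eqref{Y} at every $t\in[0,T]$. Since $\min\big(1,\frac1{B^2+\nu}\big)\le\frac2{1+B^2}$, we obtain \eqref{decay} on $[0,T]$, with $c_0=c/8$ and with $C_B$ independent of $T$.

\medskip
{\bf Step 5. Uniqueness.} Let $(q_1,u_1)$ and $(q_2,u_2)$ be solutions of \eqref{system} in the class \eqref{class} with the same data. Put $q=q_1-q_2$, $u=u_1-u_2$, and $F_i=F(q_i,u_i)$. Constants $M$ depend only on $\Omega$, $\nu$, $B$, $T$, and the norms of the two solutions in \eqref{class}. For $0<\tau\le T$, let
\[
m=\sup_{0\le t\le\tau}\big(\Ln{q(t)}{2}+\Ln{\na u(t)}{2}\big)<\infty.
\]
We will show that $m\le M\tau^{1/4}m$.

We begin with the velocity. Every quadratic term in
\[
F_1-F_2=-u\cdot\na u_1-u_2\cdot\na u-qRq_1-q_2Rq-Bqu_1^\perp-Bq_2u^\perp+B(R^\perp q-Bu)
\]
is a product of an $L^2$ function and an $L^4$ function. By \eqref{riesz} and the embedding $V\subset L^4$,
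\[
\Ln{F_1-F_2}{4/3}\le M\big(\Ln{q}{2}+\Ln{\na u}{2}\big),
\]
and in the same way $\Ln{F_i}{4/3}\le M$. By \eqref{timeder}, Duhamel's formula $u_i(t)=S(t)u_0+\int_0^tS(t-s)F_i(s)\,ds$ holds. Lemma~\ref{smoothing} therefore gives $\Xn{u_i(t)}\le Mt^{-1/2}$ for each velocity, and for their difference
\begin{equation}\label{udiff}
\Xn{u(t)}\le Mm\int_0^t(t-s)^{-3/4}\,ds\le M\tau^{1/4}m,\qquad 0\le t\le\tau.
\end{equation}

The difference of the charge densities satisfies
\[
\pa_tq+\La q+\na\cdot(u_1q)=-\na\cdot(uq_2)+B\,\na\cdot u^\perp.
\]
Fix $0<\varepsilon<\tau$. Both velocities are bounded on $\Omega\times(\varepsilon,\tau)$, so $\pa_tq\in L^2(\varepsilon,\tau;\Dom(\La^{-1/2}))$ by Lemma~\ref{transport}. The Lions--Magenes lemma allows us to test with $q$, and Lemma~\ref{transport} gives
\[
\frac12\dt\Ln{q}{2}^2+\Ln{\La^{1/2}q}{2}^2\le M\big(1+\Ln{\La^{1/2}q_2}{2}\big)\Xn{u}\Ln{\La^{1/2}q}{2}.
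\]
By Young's inequality and \eqref{udiff}, for $\varepsilon\le t\le\tau$,
\begin{equation}\label{qdiff}
\Ln{q(t)}{2}^2\le\Ln{q(\varepsilon)}{2}^2+M\tau^{1/2}m^2\int_0^T\big(1+\Ln{\La^{1/2}q_2}{2}^2\big)\,ds.
\end{equation}
It remains to remove $\varepsilon$. Since $q(0)=0$, \eqref{timeder} gives $\Ln{\La^{-1}q(t)}{2}\le Mt$. H\"older's inequality for the eigenfunction expansion then yields
\[
\Ln{q(t)}{2}^3\le\Ln{\La^{-1}q(t)}{2}\Ln{\La^{1/2}q(t)}{2}^2\le Mt\,\Ln{\La^{1/2}q(t)}{2}^2.
\]
Thus $\int_0^T\Ln{q(t)}{2}^3\,\frac{dt}t<\infty$, which forces $\Ln{q(\varepsilon)}{2}\to0$ along some sequence $\varepsilon\to0$. Along this sequence, \eqref{qdiff} becomes $\Ln{q(t)}{2}\le M\tau^{1/4}m$.

Combining this bound with \eqref{udiff}, we obtain $m\le M\tau^{1/4}m$. Choose $\tau$ so that $M\tau^{1/4}<1$. Then $m=0$, and the solutions agree on $[0,\tau]$. Since $M$ involves the solutions only through their norms on $[0,T]$, the argument can be restarted at $\tau,2\tau,\dots$ with the same $\tau$. This proves uniqueness on $[0,T]$. In particular, the solutions constructed for different values of $T$ agree, and \eqref{decay} holds for all $t\ge0$.
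\end{proof}

\end{document}
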